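\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\gr}[1]{\Vert\nabla #1\Vert}

\title{Poincar\'e profiles of free products and relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that for all sufficiently large finite $p$, the $L^p$-Poincar\'e profile of a non-elementary relatively hyperbolic group is the maximum of $r^{1-1/p}$ and the profiles of its peripheral subgroups. For free products, this holds whenever $1<p<\infty$. The main step is to bound the weighted Poincar\'e constants of a graph of bounded degree by the unweighted constants of its subgraphs.
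\end{abstract}

\section{Introduction and results}
The Poincar\'e profiles of Hume, Mackay and Tessera~\cite{HMT} record how well connected the finite subgraphs of an infinite graph can be. They generalize the separation profile of Benjamini, Schramm and Tim\'ar~\cite{BST}, and they are among the few invariants known to obstruct coarse embeddings. They have been computed for groups of polynomial growth~\cite{HMT} and for connected unimodular Lie groups~\cite{HMT2}; see~\cite{HM} for recent work on hyperbolic groups. Here we determine their behavior under free products and, for large exponents, under relative hyperbolicity.

Let $\Gamma$ be a graph of bounded degree and let $1\le p<\infty$. For a real function $f$ on a set $U\subseteq V(\Gamma)$, let
$$\gr{f}_U=\Bigl(\sum_{uv\in E(\Gamma[U])}|f(u)-f(v)|^p\Bigr)^{1/p}.$$
We omit the subscript when $U=V(\Gamma)$. For a finitely supported probability measure $\mu$, we write $\mu(f)$ for the mean of $f$, and $\mu_U$ denotes the uniform probability measure on a finite set $U$. The \emph{Poincar\'e constant} $h^p(U)$ is the minimum of $\gr{f}_U/\Vert f-\mu_U(f)\Vert_{\ell^p(U)}$ over non-constant functions $f$ on $U$, with $h^p(U)=0$ if $|U|\le 1$. The \emph{$L^p$-Poincar\'e profile}\footnote{The gradient used in~\cite{HMT} is defined on vertices. In graphs of bounded degree, this changes $h^p$ only by a bounded factor.} of $\Gamma$ is
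$$\Lambda^p_\Gamma(r)=\max\{|U|\,h^p(U): U\subseteq V(\Gamma),\ |U|\le r\}.$$
We write $f\lesssim g$ if $f(r)\le Cg(Cr+C)+C$ for some $C$ and all $r$, and $f\simeq g$ if $f\lesssim g\lesssim f$. The profile of a finitely generated group is the profile of its Cayley graph. Up to $\simeq$, it does not depend on the finite generating set, and it does not increase when we pass to a finitely generated subgroup~\cite[Theorem~1]{HMT}. For $p=1$, it is equivalent to the separation profile.

Two results point to a formula for groups that are assembled from subgroups in a tree-like way. Hume, Mackay and Tessera~\cite{HMT} showed that a non-elementary hyperbolic group has profile $r^{1-1/p}$ for all sufficiently large $p$. Recently, Hume~\cite{Hume} settled the long-standing problem of finding the separation profile of a free product, proving that $\Lambda^1_{G*H}\simeq\max\{\Lambda^1_G,\Lambda^1_H\}$. He used the theorem of Dvo\v{r}\'ak and Norin~\cite{DN} that treewidth is linear in the separation number, together with the fact that the treewidth of a graph is determined by its blocks. The first ingredient is specific to $p=1$, and the second requires cut vertices.

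We extend the first result to relatively hyperbolic groups with arbitrary peripheral subgroups, and the second to all finite exponents.

\begin{theorem}\label{thm-main}
Let $G$ be a finitely generated group that is hyperbolic relative to subgroups $P_1,\ldots,P_m$ and is not virtually nilpotent. There exists a real number $p_0\ge 1$ such that
$$\Lambda^p_G(r)\simeq\max\bigl\{r^{1-1/p},\Lambda^p_{P_1}(r),\ldots,\Lambda^p_{P_m}(r)\bigr\}$$
whenever $p_0<p<\infty$. If $G=P_1*\cdots*P_m$, then this holds with $p_0=1$.
\end{theorem}

In general, the formula is false for small $p$. The fundamental group of a closed hyperbolic $n$-manifold is hyperbolic relative to the trivial subgroup, and its profile is $r^{1-1/(n-1)}$ for $p<n-1$~\cite[Theorem~12]{HMT}. We do not determine the profiles for $p\le p_0$, but Theorem~\ref{thm-main} does have a consequence for $p=1$. A group $G$ is \emph{analytically thin} if $\Lambda^1_G(r)\lesssim r^\alpha$ for some $\alpha\in[0,1)$, and \emph{analytically thick} if $\Lambda^1_G(r)\gtrsim r/\log r$~\cite{HMT2}.

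\begin{corollary}\label{cor-thin}
A group $G$ as in Theorem~\ref{thm-main} is analytically thin if and only if all of $P_1,\ldots,P_m$ are analytically thin.
\end{corollary}

In particular, the thick/thin dichotomy of~\cite{HMT2} passes from the peripheral subgroups to $G$.

The difficulty in Theorem~\ref{thm-main} is that the projection of a finite subset of $G$ to a coset of $P_i$ carries weights, namely the sizes of the fibers, while the profile of $P_i$ only concerns uniform measures. To compare the two, let $\kappa(U)=|U|^{1/p}h^p(U)$. For $|U|\ge 2$, this is the best constant in the inequality
\begin{equation}\label{eq-poincare}
\kappa(U)\,\mu_U\bigl(|f-\mu_U(f)|^p\bigr)^{1/p}\le\gr{f}_U.
\end{equation}
For a finite graph $\Gamma$, let $\kappa^*(\Gamma)$ be the maximum of $\kappa(U)$ over all $U\subseteq V(\Gamma)$. We prove an $L^p$ counterpart of the Dvo\v{r}\'ak--Norin theorem.

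\begin{theorem}\label{thm-weights}
For every $p\in(1,\infty)$ and every $\Delta$, there exists $C$ with the following property. Let $\Gamma$ be a finite graph of maximum degree at most $\Delta$, and let $w$ be a probability measure on $V(\Gamma)$ giving each vertex mass at most $1/2$. If
$$K\cdot w\bigl(|f-w(f)|\bigr)\le\gr{f}\qquad\text{for all $f:V(\Gamma)\to\mathbb{R}$,}$$
then $K\le C\kappa^*(\Gamma)$.
\end{theorem}

We also show that $\Lambda^p_G(r)\gtrsim r^{1-1/p}$ for every finitely generated group $G$ that is not virtually nilpotent (Theorem~\ref{thm-enlarge}). This bound was obtained in~\cite[Corollary~10]{HMT} for non-amenable groups and for elementary amenable groups of exponential growth. Section~\ref{sec-aux} contains the proofs of Theorems~\ref{thm-weights} and~\ref{thm-enlarge} and the geometric preliminaries. Theorem~\ref{thm-main} and Corollary~\ref{cor-thin} are derived in Section~\ref{sec-proof}.

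\section{Weights and projections}\label{sec-aux}

From now on, $1<p<\infty$. In the first three subsections, all graphs have maximum degree at most $\Delta\ge 1$, and we set
$$c=2^{-p-3}\qquad\text{and}\qquad R=4(\Delta+1)/c.$$
We write $x_+=\max(x,0)$, and $\supp f$ for the set on which $f$ is non-zero. The indicator function of a single vertex shows that $h^p(U)\le 2\Delta$ for every $U$.

\subsection{Balanced functions and an obstacle problem}

A function $g:U\to[0,1]$ on a finite set is \emph{balanced} if it takes each of the values $0$ and $1$ on at least $c|U|$ vertices. Note that $1-g$ is then balanced as well. Test functions of this kind are used for the capacity profiles of~\cite{HMT2}. We obtain them by two standard devices, dyadic truncation and repeated removal of sparse cuts.

\begin{lemma}\label{lemma-balanced}
Let $U$ be a set of $n\ge 2$ vertices of a graph. If $\kappa(U')\le a$ for every $U'\subseteq U$ with $|U'|>3n/4$, then there exists a balanced function $g$ on $U$ with $\gr{g}_U\le 24a$.
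\end{lemma}
\begin{proof}
Call a function $\varphi:U'\to[0,1]$, where $U'\subseteq U$, \emph{cheap} if
$$|\supp\varphi|\le 2^{p+1}|\varphi^{-1}(1)|\qquad\text{and}\qquad\gr{\varphi}_{U'}^p\le(24a)^p|\varphi^{-1}(1)|/n.$$
We first show that every $U'\subseteq U$ with $|U'|>3n/4$ carries a non-zero cheap function with support of size at most $n/2$.

Note that $|U'|\ge 2$. Let $f$ attain the minimum $h=h^p(U')$, and add a constant so that $0$ is a median of $f$. Since $\Vert f-\mu_{U'}(f)\Vert_p\le 2\Vert f\Vert_p$, we have $\gr{f}_{U'}\le 2h\Vert f\Vert_p$. Moreover, $\gr{f_+}_{U'}^p+\gr{(-f)_+}_{U'}^p\le\gr{f}_{U'}^p$. Replacing $f$ by $f_+$ or $(-f)_+$, we obtain a non-zero function $f\ge 0$ with $|\supp f|\le n/2$ and $\gr{f}_{U'}\le 2h\Vert f\Vert_p$.

For $j\in\mathbb{Z}$, let $n_j=|\{f\ge 2^j\}|$ and $\varphi_j=\min(1,(2^{-j}f-1)_+)$. Then $|\varphi_j^{-1}(1)|=n_{j+1}$ and $|\supp\varphi_j|\le n_j\le n/2$. Since $f=\sum_j2^j\varphi_j$ and each $\varphi_j$ is a non-decreasing function of $f$, we have $\sum_j2^{jp}\gr{\varphi_j}_{U'}^p\le\gr{f}_{U'}^p$. Let $\sigma=\sum_j2^{jp}n_j$, so that $\Vert f\Vert_p^p\le 2^p\sigma<\infty$, and let $J=\{j:0<n_j\le 2^{p+1}n_{j+1}\}$. The indices outside $J$ contribute at most $\sigma/2$ to the sum $\sum_j2^{(j+1)p}n_{j+1}=\sigma$. Therefore,
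$$\sum_{j\in J}2^{jp}\gr{\varphi_j}_{U'}^p\le(4h)^p\sigma\le 2(8h)^p\sum_{j\in J}2^{jp}n_{j+1}.$$
As $2(8h)^p\le 2(8a)^p/|U'|\le(24a)^p/n$, the function $\varphi_j$ is cheap for some $j\in J$, and it is non-zero.

Now start with the cheap function $g=0$ on $U$. As long as $|\supp g|<n/4$, take a function $\varphi$ as above on $U'=U\setminus g^{-1}(1)$, extend it by zero, and replace $g$ by $\max(g,\varphi)$. Along an edge with an end outside $U'$, the absolute difference of $g$ does not increase. Along an edge within $U'$, the new absolute difference is at most the larger of those of $g$ and $\varphi$. Since $g^{-1}(1)$ and $\varphi^{-1}(1)$ are disjoint, the new function is cheap. The set $g^{-1}(1)$ grows in each step, so the process stops, and at that point $n/4\le|\supp g|\le 3n/4$. Being cheap, $g$ is balanced and satisfies $\gr{g}_U\le 24a$.
\end{proof}

The next lemma says that a measure can be spread over a set of roughly prescribed size, unless a function with small support and small gradient prevents it. It takes the place of the clouds of~\cite{DN}, which are constructed from maximum flows. For $p=2$, the minimization in its proof is a variant of the obstacle problem for the divisible sandpile~\cite{LP}.

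\begin{lemma}\label{lemma-spread}
Let $\nu$ be a probability measure on a finite set $Z$ of vertices of a possibly infinite graph $\Gamma$. For all $\lambda>0$ and $s\ge R|Z|$, at least one of the following holds.
\begin{itemize}
\item[\textnormal{(a)}] Some function $\varphi:V(\Gamma)\to[0,1]$ satisfies $|\supp\varphi|\le s$, $\gr{\varphi}\le\lambda$ and $\nu(\varphi)>1/2$.
\item[\textnormal{(b)}] There is a set $U\supseteq Z$ with $s/(2\Delta+2)\le|U|\le 2s$ such that every $g:U\to[0,1]$ with $|g^{-1}(1)|\ge c|U|$ satisfies
$$\nu(g)+p\gr{g}_U/\lambda\ge 1/R.$$
\end{itemize}
\end{lemma}
\begin{proof}
Suppose first that $\Gamma$ is finite. Choose $\varphi:V(\Gamma)\to[0,1]$ minimizing
$$J(\varphi)=\bigl(\gr{\varphi}/\lambda\bigr)^p+\frac1s\sum_v\varphi(v)-\nu(\varphi).$$
Since $J(\varphi)\le J(0)=0$, we have $\gr{\varphi}\le\lambda$. Let $X=\supp\varphi$ and $U=X\cup Z$.

Consider any $g:U\to[0,1]$. For small $t>0$, the function $\varphi_t=\varphi-tg1_X$ takes values in $[0,1]$. Along an edge with exactly one end in $X$, its absolute difference is at most that of $\varphi$, and so $\gr{\varphi_t}\le\gr{\varphi}+t\gr{g}_X$. Dividing the inequality $J(\varphi_t)-J(\varphi)\ge 0$ by $t$ and letting $t\to 0$, we obtain
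\begin{equation}\label{eq-down}
\frac1s\sum_{v\in X}g(v)\le\nu(g)+p\gr{g}_X/\lambda.
\end{equation}
For $g=1$, this gives $|X|\le s$. Thus $|U|\le 2s$, and (a) holds if $\nu(\varphi)>1/2$.

Suppose that $\nu(\varphi)\le 1/2$. Let $Y$ consist of the vertices of $U$ and their neighbors, and now let $\varphi_t=(1-t)\varphi+t1_Y$. An edge with exactly one end in $Y$ has no end in $X$, so $\gr{\varphi_t}^p\le\gr{\varphi}^p+\Delta|Y|t^p$. Hence,
$$0\le J(\varphi_t)-J(\varphi)\le\Delta|Y|(t/\lambda)^p+t|Y|/s-t/2.$$
Since $p>1$, letting $t\to 0$ gives $(\Delta+1)|U|\ge|Y|\ge s/2$. If $|g^{-1}(1)|\ge c|U|$, then $\sum_{v\in X}g(v)\ge c|U|-|Z|\ge 2s/R-s/R$, and (b) follows from (\ref{eq-down}).

If $\Gamma$ is infinite, we apply this argument to the subgraph induced by the vertices at distance at most $s+1$ from $Z$. By (\ref{eq-down}) for the indicator function of a component of $\Gamma[X]$, every such component meets $Z$. As $|X|\le s$, all neighbors of $X$ belong to the subgraph, and extending $\varphi$ by zero does not change $\gr{\varphi}$.
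\end{proof}

\subsection{Weights}

The proof of Theorem~\ref{thm-weights} uses the extremal argument of Dvo\v{r}\'ak and Norin~\cite{DN}, who choose a separator whose significant side is smallest and then shrink competing sides by balanced separations. In our setting, the significant side is the support of a function, and the role of the separator is played by the distribution of its gradient.

\begin{proof}[Proof of Theorem~\ref{thm-weights}]
Choose a positive integer $k$ with $(1-c)^kR<1$, and let $\varepsilon=1/(1000p^2kR)$. Let $b>24\kappa^*(\Gamma)$ be arbitrary. It suffices to prove that $K<b/\varepsilon^2$. Let $L=b/\varepsilon$, and suppose to the contrary that $K\ge L/\varepsilon$.

By Lemma~\ref{lemma-balanced}, every set $U$ of at least two vertices carries a balanced function $g$ with $\gr{g}_U\le b$. Call $f:V(\Gamma)\to[0,1]$ \emph{admissible} if $w\{f=1\}\ge 2/3$. The support of an admissible function has at least two vertices, by the assumption on $w$.

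\medskip\noindent\textbf{Claim 1.} \emph{If $f:V(\Gamma)\to[0,1]$ satisfies $w\{f=1\}\ge 1/3$ and $\gr{f}\le 2L$, then some admissible $f'$ with the same support satisfies $\gr{f'}\le\gr{f}+48b$.}

\smallskip
We have $w(|f-w(f)|)\le 2L/K\le 2\varepsilon$. It follows that $w(f)\ge 1-6\varepsilon$, and Markov's inequality gives $w\{f\ge 1-12\varepsilon\}\ge 2/3$. So $f'=\min(1,f/(1-12\varepsilon))$ is admissible, and $\gr{f'}\le(1+24\varepsilon)\gr{f}\le\gr{f}+48b$. This proves Claim~1.

\medskip
For $f:V(\Gamma)\to[0,1]$ with support $Z$, let $e_f(u)=\sum_{v:uv\in E(\Gamma)}(f(u)-f(v))_+^p$. The function $e_f$ vanishes outside $Z$, and its values sum to $\gr{f}^p$. Let $g:Z\to[0,1]$ be extended by zero. If $uv$ is an edge with $f(u)\ge f(v)$, then
$$|f(u)g(u)-f(v)g(v)|\le g(u)(f(u)-f(v))+f(v)|g(u)-g(v)|,$$
and the last term vanishes unless $u,v\in Z$. Consequently,
\begin{equation}\label{eq-product}
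\gr{(fg)}\le\Bigl(\sum_{u\in Z}e_f(u)g(u)^p\Bigr)^{1/p}+\gr{g}_Z\le\gr{f}+\gr{g}_Z.
\end{equation}

\noindent\textbf{Claim 2.} \emph{If $f$ is admissible and $\gr{f}\le L$, then some admissible $f'$ satisfies $|\supp f'|\le(1-c)|\supp f|$ and $\gr{f'}\le\gr{f}+50b$.}

\smallskip
Take a balanced function $g$ on $Z=\supp f$ with $\gr{g}_Z\le b$. Replacing $g$ by $1-g$ if needed, we have $w\{f=1,\ g\ge 1/2\}\ge 1/3$. The function $f\cdot\min(1,2g)$ vanishes wherever $g$ does, and by (\ref{eq-product}) its gradient has norm at most $\gr{f}+2b\le 2L$. Applying Claim~1 to it proves Claim~2.

\medskip
Among the admissible functions with $\gr{f}\le L$, choose $f$ so that $Z=\supp f$ has the fewest vertices, and among those so that $\gr{f}$ is smallest. This is possible by compactness, as the constant function $1$ is a candidate. Let $s=R|Z|$. Then
\begin{equation}\label{eq-large}
\gr{f'}>L/2\quad\text{for every admissible $f'$ with $|\supp f'|\le s$.}
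\end{equation}
Indeed, otherwise $k$ applications of Claim~2 would produce an admissible function with support smaller than $Z$ and with gradient of norm at most $L/2+50kb\le L$. In particular $\gr{f}>L/2$, and $\nu=e_f/\gr{f}^p$ is a probability measure on $Z$.

\medskip\noindent\textbf{Claim 3.} \emph{If $g:Z\to[0,1]$ satisfies $w\{f=1,\ g=1\}\ge 1/3$ and $\gr{g}_Z\le L$, then $\nu\{g=0\}\le 2p(\gr{g}_Z+48b)/L$.}

\smallskip
Let $q=\nu\{g=0\}$. By (\ref{eq-product}), Claim~1 applies to $fg$, and it gives an admissible function $f'$ with support contained in $Z$. The choice of $f$ and (\ref{eq-product}) imply
$$\gr{f}\le\gr{f'}\le(1-q)^{1/p}\gr{f}+\gr{g}_Z+48b.$$
Claim~3 follows, since $(1-q)^{1/p}\le 1-q/p$ and $\gr{f}>L/2$.

\medskip
Apply Lemma~\ref{lemma-spread} to $\nu$, $Z$ and $s$, with $\lambda=L/(100p)$. Suppose that it gives a function $\varphi$ as in (a). If $w\{\varphi\ge 1/8\}\ge 1/3$, then Claim~1 applied to $\min(1,8\varphi)$ contradicts (\ref{eq-large}), because $8\lambda+48b\le L/2$. Hence $w\{f=1,\ \varphi<1/8\}\ge 1/3$, and Claim~3 applied to the restriction of $\min(1,(2-8\varphi)_+)$ to $Z$ gives
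$$\nu\{\varphi\ge 1/4\}\le 2p(8\lambda+48b)/L=0.16+96p\varepsilon<1/3.$$
But then $\nu(\varphi)\le\frac13+\frac23\cdot\frac14=\frac12$, contrary to (a).

Therefore, we obtain a set $U\supseteq Z$ as in (b). Take a balanced function $g$ on $U$ with $\gr{g}_U\le b$. Replacing $g$ by $1-g$ if needed, we have $w\{f=1,\ g\le 1/2\}\ge 1/3$. Claim~3 applied to the restriction of $\min(1,(3-4g)_+)$ to $Z$ gives $\nu\{g\ge 3/4\}\le 104p\varepsilon$. Using (b) for the function $(4g-3)_+$, we get
$$1/R\le 104p\varepsilon+4pb/\lambda\le 504p^2\varepsilon,$$
which contradicts the choice of $\varepsilon$.
\end{proof}

\subsection{Enlarging well-connected sets}

Let $G$ be a group with a finite symmetric generating set $S\not\ni 1$. Its Cayley graph has edges $\{x,xt\}$ for $x\in G$ and $t\in S$, and degree $\Delta=|S|$. Let $\kappa^*_G(r)$ be the maximum of $\kappa(U)$ over all $U\subseteq G$ with $|U|\le r$. By definition,
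\begin{equation}\label{eq-trivial}
\Lambda^p_G(r)\le r^{1-1/p}\kappa^*_G(r).
\end{equation}
The reverse inequality is not automatic, since $\kappa^*_G(r)$ may be attained by a set with far fewer than $r$ elements. We will enlarge such a set by Lemma~\ref{lemma-spread}, excluding outcome (a) by a uniform version of Gromov's theorem.

\begin{theorem}[Breuillard, Green and Tao~{\cite[Theorem~1.13]{BGT}}]\label{thm-bgt}
For every $q>0$, there exists a positive integer $n_0$ such that if $T\ni 1$ is a finite symmetric generating set of a group that is not virtually nilpotent, then $|T^n|>n^q|T|$ for all $n\ge n_0$.
\end{theorem}

\begin{lemma}\label{lemma-escape}
If $G$ is not virtually nilpotent, then there exists $C_0>0$ such that $\kappa(Z)\mu_Z(\varphi)\le C_0\gr{\varphi}$ for every finite non-empty $Z\subseteq G$ and every finitely supported $\varphi:G\to[0,1]$.
\end{lemma}
\begin{proof}
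We can assume that $K=\kappa(Z)>0$. Let $n=|Z|$ and $\eta=\gr{\varphi}/h^p(Z)=n^{1/p}\gr{\varphi}/K$. For $t\in G$, let
$$|t|_\varphi=\Bigl(\sum_{x\in G}|\varphi(xt)-\varphi(x)|^p\Bigr)^{1/p}.$$
Then $|t^{-1}|_\varphi=|t|_\varphi$ and $|tt'|_\varphi\le|t|_\varphi+|t'|_\varphi$. For $t\in S$, we have $|t|_\varphi\le 2\gr{\varphi}\le 4\Delta\eta$.

For each $x\in G$, inequality (\ref{eq-poincare}) on the translate $xZ$ gives
$$\frac{1}{n^2}\sum_{y,z\in Z}|\varphi(xy)-\varphi(xz)|^p\le(2/K)^p\gr{\varphi}_{xZ}^p.$$
Each edge is contained in $xZ$ for at most $n$ elements $x$. Summing over $x$, we see that the average of $|y^{-1}z|_\varphi^p$ over $y,z\in Z$ is at most $(2\eta)^p$. So for some $y\in Z$, at least half of the elements $t\in y^{-1}Z$ satisfy $|t|_\varphi\le 4\eta$. Let $T$ consist of these elements, their inverses, and $S\cup\{1\}$. Then $|T|\ge n/2$, and $|t|_\varphi\le 4\Delta\eta$ for all $t\in T$.

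Let $n_0$ be given by Theorem~\ref{thm-bgt} for $q=2p$. Choose $x_0\in Z$ and $t_j\in T^{2^jn_0}$ for $j\ge 1$ uniformly and independently at random, and let $x_j=x_{j-1}t_j$. For every $j\ge 0$, the variable $x_j$ takes each value with probability at most $2\cdot 4^{-pj}/n$. Conditioning on $t_{j+1}$ and using Jensen's inequality, we get
$$\mathbb{E}|\varphi(x_{j+1})-\varphi(x_j)|\le(2\cdot 4^{-pj}/n)^{1/p}\cdot 2^{j+1}n_0\cdot 4\Delta\eta\le 16\Delta n_02^{-j}\gr{\varphi}/K.$$
Since $\varphi$ has finite support, $\mathbb{E}\varphi(x_j)\to 0$. Hence $\mu_Z(\varphi)=\mathbb{E}\varphi(x_0)\le 32\Delta n_0\gr{\varphi}/K$.
\end{proof}

\begin{theorem}\label{thm-enlarge}
If a finitely generated group $G$ is not virtually nilpotent, then $\Lambda^p_G(r)\simeq r^{1-1/p}\kappa^*_G(r)$. In particular, $\Lambda^p_G(r)\gtrsim r^{1-1/p}$.
\end{theorem}
\begin{proof}
Let $r\ge 2$ and $K=\kappa^*_G(r)\ge\kappa^*_G(2)>0$, and choose $Z$ with $|Z|\le r$ and $\kappa(Z)=K$. Apply Lemma~\ref{lemma-spread} with $\nu=\mu_Z$, $s=Rr$ and $\lambda=K/(2C_0)$. Lemma~\ref{lemma-escape} excludes (a), so we obtain a set $U$ as in (b).

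Among the sets $U'\subseteq U$ with $|U'|>3|U|/4$, choose one maximizing $a=\kappa(U')$. Note that $r\le|U'|\le 2Rr$. By Lemma~\ref{lemma-balanced}, there is a balanced function $g$ on $U$ with $\gr{g}_U\le 24a$, and we can assume that $\nu(g)\le 1/2$. Then $g'=(2g-1)_+$ is at most $2|g-\nu(g)|$, so $\nu(g')\le 48a/K$ by (\ref{eq-poincare}) for $Z$. Now (b) applied to $g'$ gives $1/R\le(48+96pC_0)a/K$. Thus
$$\Lambda^p_G(2Rr)\ge|U'|^{1-1/p}a\ge\frac{r^{1-1/p}K}{(48+96pC_0)R}.$$
Together with (\ref{eq-trivial}), this proves the theorem.
\end{proof}

It follows that every finitely generated group $P$ satisfies
\begin{equation}\label{eq-kappa}
r^{1-1/p}\kappa^*_P(r)\lesssim\max\{r^{1-1/p},\Lambda^p_P(r)\}.
\end{equation}
This is clear if $P$ is finite, so by Theorem~\ref{thm-enlarge} we only need to consider a virtually nilpotent group with growth of degree $q\ge 1$. In that case $\Lambda^p_P(r)\simeq r^{1-1/q}$ by~\cite[Theorem~7]{HMT}. Hence $\kappa(U)=O(|U|^{1/p-1/q})$, which implies (\ref{eq-kappa}).

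\subsection{Projections and Floyd metrics}

Let $G,P_1,\ldots,P_m$ be as in Theorem~\ref{thm-main}. Each $P_i$ has a finite symmetric generating set $S_i\not\ni 1$~\cite[Proposition~2.29]{Osin}. Given a finite symmetric generating set $S\not\ni 1$ of $G$ containing all the sets $S_i$, let $\Delta=|S|$, let $d$ be the word metric, and let $B(x,t)$ denote its closed balls. A \emph{peripheral coset} is a left coset of some $P_i$. Let $\widehat{G}$ be the graph obtained from the Cayley graph of $G$ by turning each peripheral coset into a clique. Shortest paths in $\widehat{G}$ are called \emph{relative geodesics}. We use relative hyperbolicity only through the following two facts.

\begin{theorem}[Osin~\cite{Osin,Osin2}]\label{thm-osin}
The set $S$ and a positive integer $D$ can be chosen so that the following statements hold.
\begin{itemize}
\item[\textnormal{(i)}] For every vertex $v$ on one side of a triangle of relative geodesics, some vertex $v'$ on one of the other two sides satisfies $d(v,v')\le D$.
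\item[\textnormal{(ii)}] If vertices $u,v$ of a peripheral coset $Q$ are joined by a concatenation of at most three relative geodesics that has no edge with both ends in $Q$, then $d(u,v)\le D$.
\end{itemize}
\end{theorem}

Part (i) is~\cite[Theorem~3.26]{Osin}. Part (ii) is~\cite[Proposition~3.2]{Osin2}, applied to the polygon obtained by adding the edge $vu$, which is an isolated component of this polygon. If $G=P_1*\cdots*P_m$, we take $S=S_1\cup\cdots\cup S_m$. The blocks of $\widehat{G}$ are then cliques on peripheral cosets, so every path in $\widehat{G}$ contains all vertices of the relative geodesic between its ends, and (i) and (ii) hold with $D=1$.

Let $I(x,y)$ be the set of vertices that lie on some relative geodesic from $x$ to $y$. For a peripheral coset $Q$ and $x\in G$, let $\pi_Q(x)$ be a fixed vertex of $Q$ nearest to $x$ in $\widehat{G}$. A relative geodesic from $x$ to $\pi_Q(x)$ has only one vertex in $Q$. Thus (ii) gives the first two assertions of the next observation, and they imply the last two.

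\begin{observation}\label{obs-proj}
Let $Q$ be a peripheral coset, let $\pi=\pi_Q$, and let $\gamma$ be a relative geodesic from $x$ to $y$.
\begin{itemize}
\item[\textnormal{(a)}] If $\gamma$ is disjoint from $Q$, then $d(\pi(x),\pi(y))\le D$.
\item[\textnormal{(b)}] If $u$ and $v$ are the first and the last vertex of $\gamma$ in $Q$, then $d(u,\pi(x))\le D$ and $d(v,\pi(y))\le D$.
\item[\textnormal{(c)}] If $d(\pi(x),\pi(y))>D$, then $d(\pi(y),I(x,y))\le D$.
\item[\textnormal{(d)}] If $d(x,y)=1$, then $d(\pi(x),\pi(y))\le 2D+1$.
\end{itemize}
\end{observation}

For $\theta\in(0,1)$ and $o\in G$, give each edge $uv$ of the Cayley graph the length $\theta^{d(o,\{u,v\})}$. The resulting path metric $\delta_o$ on $G$ is the \emph{Floyd metric}~\cite{Floyd}. We call $\theta$ \emph{good} if there exists $\beta>0$ such that
\begin{equation}\label{eq-good}
\delta_o(x,y)\ge\beta\,\theta^{d(o,I(x,y))}\qquad\text{for all $o,x,y\in G$ with $x\ne y$.}
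\end{equation}
Bounds of this type are due to Gerasimov and Potyagailo~\cite{Ger,GP}. We include a short proof of the version that we need.

\begin{lemma}\label{lemma-good}
The number $2^{-1/D}$ is good. If $G=P_1*\cdots*P_m$, then every $\theta\in(0,1)$ is good.
\end{lemma}
\begin{proof}
Let $\theta=2^{-1/D}$. Let $\rho(x,y)=\theta^{d(o,I(x,y))}$ for $x\ne y$, and $\rho(x,x)=0$. Theorem~\ref{thm-osin}(i) gives $\rho(x,z)\le 2\max(\rho(x,y),\rho(y,z))$. By Frink's lemma~\cite{Frink}, a symmetric non-negative function with this property satisfies $\rho(x_0,x_n)\le 4\sum_{j=1}^n\rho(x_{j-1},x_j)$ for all $x_0,\ldots,x_n$. If $uv$ is an edge of the Cayley graph, then $I(u,v)=\{u,v\}$, so $\rho(u,v)$ is the length of this edge. Thus (\ref{eq-good}) holds with $\beta=1/4$.

In a free product, every path from $x$ to $y\ne x$ has an edge incident with any given vertex of $I(x,y)$. So (\ref{eq-good}) holds with $\beta=1$ for every $\theta$.
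\end{proof}

Fix a good $\theta$. It is well known~\cite[Lemma~8.8]{Hruska} that there is a constant $D'\ge 0$ such that
\begin{equation}\label{eq-between}
d(x,v)+d(v,y)\le d(x,y)+2D'\qquad\text{whenever $v\in I(x,y)$.}
\end{equation}
This also follows from (\ref{eq-good}) by Karlsson's argument~\cite{Karlsson}. A geodesic of the Cayley graph from $x$ to $y\ne x$ has at most $2j+2$ edges meeting $B(v,j)$. If its distance from $v$ is $t$, then $\beta\le\delta_v(x,y)\le\sum_{j\ge t}(2j+2)\theta^j$, so $t$ is bounded.

Our last lemma finds a center for a measure on $G$, which is either a vertex or a peripheral coset.

\begin{lemma}\label{lemma-center}
There exists a constant $\tau$ such that every finitely supported probability measure $\mu$ on $G$ satisfies at least one of the following conditions.
\begin{itemize}
\item[\textnormal{(a)}] There is $o\in G$ such that $\mu\{y:d(o,I(x,y))\le\tau\}\ge 1/10$ for all $x\in G$.
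\item[\textnormal{(b)}] There is a peripheral coset $Q$ such that $\mu\{y:d(\pi_Q(y),z)>D\}\ge 1/10$ for all $z\in Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\tau_0=8D+4D'$ and $\tau=\tau_0+7D$. Choose $o\in G$ minimizing $\Phi(o)=\sum_y\mu(y)d(o,y)$. The \emph{shadow} of $z\in G$ is the set of all $y$ with $d(z,I(o,y))\le 2D$. By (\ref{eq-between}), each $y$ in the shadow satisfies $d(z,y)\le d(o,y)-d(o,z)+4D+2D'$, while all other $y$ satisfy $d(z,y)\le d(o,y)+d(o,z)$. If the shadow has measure at least $3/4$, then $0\le\Phi(z)-\Phi(o)\le 4D+2D'-d(o,z)/2$. Hence,
\begin{equation}\label{eq-shadow}
d(o,z)\le\tau_0\quad\text{whenever the shadow of $z$ has measure at least $3/4$.}
\end{equation}

Suppose that (a) fails. Then for some $x$, the set $Y=\{y:d(o,I(x,y))>\tau\}$ has measure greater than $9/10$. In particular, $d(o,x)>\tau$. Let $\gamma$ be a relative geodesic from $o$ to $x$, let $v$ be its first vertex with $d(o,v)>\tau_0$, and let $u$ be the preceding vertex. If $d(o,v)\le\tau-D$, then Theorem~\ref{thm-osin}(i) for triangles with corners $o,x,y$ shows that the shadow of $v$ contains $Y$, contrary to (\ref{eq-shadow}). So $d(o,v)>\tau-D$. Then $d(u,v)>1$, and thus $u$ and $v$ lie in a common peripheral coset $Q$. Since $Q$ is a clique of $\widehat{G}$, it contains no other vertex of $\gamma$. For $\pi=\pi_Q$, Observation~\ref{obs-proj}(b) gives
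$$d(o,\pi(o))\le\tau_0+D\qquad\text{and}\qquad d(o,\pi(x))>\tau-2D.$$
For every $y$, the vertex $\pi(y)$ is within distance $D$ of $\pi(x)$ or of $I(x,y)$, by Observation~\ref{obs-proj}(c). Therefore $d(o,\pi(y))>\tau-3D$ for all $y\in Y$.

If $Q$ does not satisfy (b), then for some $z\in Q$, the set $Y'=\{y:d(\pi(y),z)\le D\}$ has measure greater than $9/10$. As $Y'$ meets $Y$, we have $d(o,z)>\tau-4D=\tau_0+3D$. Each $y\in Y'$ thus satisfies $d(\pi(o),\pi(y))>D$, and belongs to the shadow of $z$ by Observation~\ref{obs-proj}(c). This contradicts (\ref{eq-shadow}).
\end{proof}

It remains to construct a test function for each of the two outcomes.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}
The lower bound on $\Lambda^p_G$ follows from Theorem~\ref{thm-enlarge} and monotonicity under taking subgroups. For the upper bound, let $p_0=1$ if $G=P_1*\cdots*P_m$, and $p_0=D\log_2\Delta$ otherwise. Let $p>p_0$. By Lemma~\ref{lemma-good}, we can fix a good $\theta$ with $\Delta\theta^p<1$. In this section, constants may depend on the groups, their generating sets, $p$ and $\theta$, but on nothing else. If $F:G\to\mathbb{R}$ is $1$-Lipschitz with respect to some $\delta_o$, then
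\begin{equation}\label{eq-lip}
\gr{F}^p\le\sum_{j\ge 0}\Delta^{j+1}\theta^{pj}=O(1).
\end{equation}

By (\ref{eq-trivial}) and (\ref{eq-kappa}), it suffices to find a constant $C$ such that every finite set $A\subseteq G$ satisfies
\begin{equation}\label{eq-goal}
\kappa(A)\le C+C\max_i\kappa^*_{P_i}(C|A|).
\end{equation}
We can assume that $|A|\ge 20$. For a probability measure $\nu$, write
$$\osc_\nu(F)=\sum_{x,y}\nu(x)\nu(y)|F(x)-F(y)|,$$
and note that $\nu(|F-\nu(F)|)\le\osc_\nu(F)\le 2\nu(|F-\nu(F)|)$. Let $\mu=\mu_A$. By (\ref{eq-poincare}), every function $F$ on $A$ satisfies
\begin{equation}\label{eq-test}
\kappa(A)\osc_\mu(F)\le 2\gr{F}_A.
\end{equation}

Apply Lemma~\ref{lemma-center} to $\mu$, and suppose first that (a) holds for a vertex $o$. Let $\eta=\beta\theta^\tau$. By (\ref{eq-good}), the pairs $(x,y)$ with $\delta_o(x,y)\ge\eta$ have $(\mu\times\mu)$-measure at least $1/10-1/|A|\ge 1/20$. Fix a positive integer $t$ with $\theta^t/(1-\theta)\le\eta/4$. Following a geodesic from any $x$ to $o$, we find $z\in B(o,t)$ with $\delta_o(z,x)\le\eta/4$. If $\delta_o(x,y)\ge\eta$, then $\delta_o(z,y)-\delta_o(z,x)\ge\eta/2$. Consequently,
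$$\sum_{z\in B(o,t)}\osc_\mu(\delta_o(z,\cdot))\ge\eta/40.$$
The number of terms is a constant, so (\ref{eq-lip}) and (\ref{eq-test}) give $\kappa(A)=O(1)$.

We can therefore assume that (b) holds for a coset $Q$ of $P_i$. Let $\pi=\pi_Q$ and $W=\pi(A)$. For $z\in W$, define $\psi_z:G\to[0,1]$ by
$$\psi_z(x)=\Bigl(1-\frac{\delta_z(x,\pi^{-1}(z))}{\beta\theta^D}\Bigr)_+.$$
Then $\psi_z(x)=1$ if $\pi(x)=z$, and $\gr{\psi_z}=O(1)$ by (\ref{eq-lip}). Furthermore,
\begin{equation}\label{eq-bump}
\psi_z(x)=0\qquad\text{if $d(\pi(x),z)>D$,}
\end{equation}
because Observation~\ref{obs-proj}(c) and (\ref{eq-good}) then give $\delta_z(x,y)\ge\beta\theta^D$ for all $y\in\pi^{-1}(z)$.

Let $N=|B(1,2D)|$. If $\mu(\pi^{-1}(z))\ge 1/(2N)$ for some $z\in W$, then (b) and (\ref{eq-bump}) imply $\osc_\mu(\psi_z)\ge 1/(20N)$, and again $\kappa(A)=O(1)$. So suppose that all fibers of $\pi$ have measure less than $1/(2N)$. By greedy coloring, $W$ can be partitioned into at most $N$ classes so that $d(z,z')>2D$ for distinct $z,z'$ in the same class. Some class $W'$ satisfies $\mu(\pi^{-1}(W'))\ge 1/N$. The formula
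$$w(z)=\mu(\pi^{-1}(z))/\mu(\pi^{-1}(W'))$$
defines a probability measure on $W'$ giving each vertex mass at most $1/2$.

Regard $Q$ as a copy of the Cayley graph of $P_i$ with respect to $S_i$. Since $P_i\cap B(1,5D+1)$ is finite, there is a constant $\ell$ such that any $z,z'\in Q$ with $d(z,z')\le 5D+1$ are joined by a path of length at most $\ell$ in this graph. Let $\Gamma$ be the subgraph of $Q$ induced by the vertices that can be reached from $W$ by paths of length at most $\ell$ in $Q$. Then $|V(\Gamma)|\le C_1|A|$ for a constant $C_1$. By Theorem~\ref{thm-weights}, there is a function $f:V(\Gamma)\to\mathbb{R}$ such that
\begin{equation}\label{eq-f}
w(|f-w(f)|)=1\qquad\text{and}\qquad\gr{f}=O\bigl(1+\kappa^*_{P_i}(C_1|A|)\bigr),
\end{equation}
where the gradient is taken in $\Gamma$. For $z\in W$, let
$$\omega(z)=\max\{|f(z')-f(z)|:z'\in W,\ d(z,z')\le 5D+1\}.$$
This is at most the sum of the absolute differences of $f$ along some path in $\Gamma$ that starts at $z$ and has length at most $\ell$. Each edge is used in this way by $O(1)$ vertices $z$, and so $\sum_{z\in W}\omega(z)^p=O(\gr{f}^p)$.

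We transfer $f$ to $A$ by a partition of unity. (Averaged projections to peripheral cosets with $\ell^p$ bounds for large $p$ also appear in the work of Chatterji and Dahmani~\cite{CD}.) For $z\in W$, let $z^*$ be the unique element of $W'\cap B(z,D)$ if this set is non-empty, and let $z^*=z$ otherwise. For $x\in A$, let
$$\Psi(x)=\sum_{z\in W}\psi_z(x)\ge 1\qquad\text{and}\qquad F(x)=\frac{1}{\Psi(x)}\sum_{z\in W}\psi_z(x)f(z^*).$$
If $\pi(x)\in W'$, then (\ref{eq-bump}) shows that $z^*=\pi(x)$ whenever $\psi_z(x)>0$, so $F(x)=f(\pi(x))$. Hence,
$$\osc_\mu(F)\ge N^{-2}\osc_w(f)\ge N^{-2}.$$

To bound the gradient, let $x,y\in A$ be adjacent in the Cayley graph of $G$. Since $\sum_z\psi_z(x)(f(z^*)-F(x))=0$, we have
$$\Psi(y)\bigl(F(y)-F(x)\bigr)=\sum_{z\in W}\bigl(\psi_z(y)-\psi_z(x)\bigr)\bigl(f(z^*)-F(x)\bigr).$$
By (\ref{eq-bump}), only vertices $z$ within distance $D$ of $\pi(x)$ or $\pi(y)$ contribute. There are at most $2N$ of them, and each satisfies $d(z,\pi(x))\le 3D+1$ by Observation~\ref{obs-proj}(d). As $F(x)$ is a convex combination of values of $f$ on $W\cap B(\pi(x),2D)$, each such $z$ satisfies $|f(z^*)-F(x)|\le 2\omega(z)$. Using H\"older's inequality and summing over the edges, we get
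$$\gr{F}_A^p\le(4N)^p\sum_{z\in W}\omega(z)^p\gr{\psi_z}^p=O(\gr{f}^p).$$
Now (\ref{eq-test}) and (\ref{eq-f}) give (\ref{eq-goal}), and Theorem~\ref{thm-main} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{cor-thin}]
If $G$ is analytically thin, then so is each $P_i$, by monotonicity. Conversely, suppose that $\Lambda^1_{P_i}(r)\lesssim r^\alpha$ for all $i$, where $0\le\alpha<1$, and fix $p>p_0$. By~\cite[Propositions~5 and~6]{HMT}, every graph of bounded degree satisfies $\Lambda^1\lesssim\Lambda^p$ and $h^p(U)=O(h^1(U)^{1/p})$. The second bound gives $\Lambda^p_{P_i}(r)\lesssim r^{1-(1-\alpha)/p}$. The first bound and Theorem~\ref{thm-main} then give $\Lambda^1_G(r)\lesssim r^{1-(1-\alpha)/p}$.
\end{proof}

\end{document}
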